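\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A (measure and distortion)}
\newtheorem*{thmB}{Theorem B (classification for hyperbolic groups)}
\newtheorem*{corC}{Corollary C (the largest domain)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\Sh}{Sh}
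\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\wid}{wd}
\title{Compact Quotients of Large Domains and Anosov Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Kleinian group may uniformise a compact Riemann surface on a domain that is not dense in the sphere, and a surface group may do so without being convex cocompact. We show that both phenomena disappear in higher dimension.

Following Kato, call an open subset of $\C\PP^{2a-1}$ \emph{large} if it contains a projective subspace of dimension $a-1$. Let $a\ge3$, and let a projective group $\Gamma$ act properly discontinuously on a large open set with compact quotient. We prove that the open set is connected and dense, that its complement has Hausdorff dimension smaller than that of the ambient space, and that $\Gamma$ is quasi-isometrically embedded. These statements fail in $\C\PP^1$ and $\C\PP^3$. If $\Gamma$ is word-hyperbolic as an abstract group, we prove that it is Anosov and that the open set is the domain constructed by Guichard and Wienhard. No singular-value gap, boundary map or irreducibility is assumed.

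The exceptional dimensions have a topological origin. A limit point that is not approached conically produces a map $\C\PP^{2a-1}\to S^{2a}$ resembling the twistor fibration, and a Steenrod operation excludes such a map for $a\ge3$.
\end{abstract}

\section*{Introduction}

A basic purpose of Kleinian groups is to uniformise compact manifolds. For complex Kleinian groups in $\C\PP^2$, the domains and groups that do this were classified by Cano and Seade~\cite{CS}. In odd dimension there are many more examples: the Schottky groups of Nori, L\'arusson and Seade--Verjovsky~\cite{Nori,Lar,SV2}, twistor lifts of conformal groups~\cite{SV1}, and Anosov groups~\cite{GW,KLP1}. Each construction starts from good dynamics and deduces that the quotient is compact. Our aim is the converse: to start from a compact quotient and recover the dynamics.

Put $V=\C^{2a}$, $X=\PP(V)$ and $n=2a-1$. A \emph{plane} will mean an $a$-dimensional subspace of $V$. An open set $\Omega\subset X$ is \emph{large} if it contains $\PP(A)$ for some plane $A$. This is Kato's setting~\cite{Kato2,Kato3}, in which planes replace the points of the Riemann sphere. A subgroup $\Gamma<\PSL(V)$ \emph{divides} $\Omega$ if it preserves $\Omega$ and acts on it properly discontinuously with compact quotient. For $a\ge2$ every holomorphic automorphism of a connected large open set is projective, by a theorem of Ivashkovich (see~\cite[\S5]{Kato3}). The definition therefore includes every compact complex manifold with a large domain as a Galois covering.

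\medskip
The first two dimensions show what can go wrong. For $n=1$ every nonempty open set is large. A cocompact Fuchsian group divides a disc, which is not dense. A lattice of translations divides $\C$, and it is distorted in $\PSL(2,\C)$. The degenerate groups of Bers~\cite{Bers} are surface groups that divide a domain without being convex cocompact.

For $n=3$ consider the twistor fibration $\C\PP^3\to S^4$. Its fibres are projective lines, and orientation-preserving conformal maps of $S^4$ lift to projective maps. The preimage of a round ball is large and is not dense, and a cocompact real hyperbolic lattice divides it. The preimage of $\R^4$ is divided by a unipotent, hence distorted, copy of $\Z^4$.

These are the only exceptional dimensions. Write $\sigma_1(\gamma)\ge\dots\ge\sigma_{2a}(\gamma)$ for the singular values of $\gamma$, and $|\gamma|$ for a word length.

\begin{thmA}
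Let $a\ge3$, let $\Gamma<\PSL(2a,\C)$ divide a large open set $\Omega\subset X$, and put $\Lambda=X\setminus\Omega$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\Omega$ is connected and dense. The upper box dimension of $\Lambda$, and hence its Hausdorff dimension, is smaller than $2n$.
\item $\Gamma$ is finitely generated and quasi-isometrically embedded: there are $c,\lambda>0$ with $\sigma_1(\gamma)/\sigma_{2a}(\gamma)\ge ce^{\lambda|\gamma|}$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{thmA}

Part (a) is an Ahlfors measure theorem, with the additional conclusion that one large component with compact quotient leaves no room for another component.

A finitely generated group $\Gamma<\PSL(V)$ is \emph{$P_a$-Anosov} if and only if
\begin{equation}\label{eq:anosov}
\sigma_a(\gamma)/\sigma_{a+1}(\gamma)\ge ce^{\lambda|\gamma|}\qquad(\gamma\in\Gamma)\tag{$*$}
\end{equation}
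for some $c,\lambda>0$~\cite{KLP2,BPS}. Such a group is word-hyperbolic and has a continuous equivariant boundary map $\xi$ from $\partial\Gamma$ to the Grassmannian of planes. By Guichard--Wienhard and Kapovich--Leeb--Porti~\cite{GW,KLP1}, it divides
\[
\Omega_\xi=X\setminus\bigcup_{\zeta\in\partial\Gamma}\PP(\xi(\zeta)).
\]
For hyperbolic groups and large domains, this construction gives every compact quotient.

\begin{thmB}
Let $a\ge3$, let $\Gamma<\PSL(2a,\C)$ be infinite, and let $\Omega\subset X$ be a large open set. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\Gamma$ is word-hyperbolic and divides $\Omega$;
\item $\Gamma$ is $P_a$-Anosov and $\Omega=\Omega_\xi$.
\end{enumerate}
\end{thmB}

The new implication is (i)$\Rightarrow$(ii). It shows that large domains in $\C\PP^5,\C\PP^7,\dots$ have no counterpart of a degenerate surface group or of an accidental parabolic.

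Cano, L\'opez-Flores, Seade and Shaw~\cite{CLSS1,CLSS2} study when a discrete group has a largest domain of proper discontinuity, and show that even a strongly irreducible group may have none. In the present setting a compact quotient decides the question.

\begin{corC}
Let $a\ge3$. If a non-elementary word-hyperbolic group divides a large open set $\Omega\subset X$, then $\Omega$ contains every invariant open subset of $X$ on which the group acts properly discontinuously.
\end{corC}

The idea is as follows. The complement of $\PP(A)$ is a union of affine spaces $\C^a$. In each of them, the translates of a compact fundamental set are comparable to ellipsoids of finite total volume. We call the enlarged ellipsoids \emph{shadows}. Theorem~\ref{thm:chain} says that the shadows containing a point $z$ form a chain in the Cayley graph, running from the identity to $z$ or to infinity. If the chain broke off, we could collapse $X$ onto $S^{2a}$ in a way that is topologically impossible. Theorem~A follows by integrating along these chains.

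In a hyperbolic group, a chain that avoids a geodesic is long, so only a small volume of points can use it. We apply this observation from the two ends of the geodesic. The resulting estimates make two planes uniformly transverse, and then give \eqref{eq:anosov}.

The table places the results among the closest earlier work.

\begin{center}\small
\begin{tabular}{@{}p{.23\linewidth}p{.39\linewidth}p{.31\linewidth}@{}}
\toprule
Work & Result & Comparison\\\midrule
Kato~\cite{Kato1,Kato2,Kato3} & Density and classification in $\C\PP^3$ for positive algebraic dimension; limit planes in odd dimension & No meromorphic function is needed here; see also Example~\ref{ex:nogap}.\\
L\'arusson~\cite{Lar} & Geometry of $\Omega/\Gamma$ when $\Lambda$ has zero $(2n-2)$-measure & A bound on the size of $\Lambda$ is a conclusion here.\\
Guichard--Wienhard, Kapovich--Leeb--Porti~\cite{GW,KLP1} & Anosov groups have compact quotients, studied further in~\cite{DS} & Theorem~B is a converse.\\
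Benoist~\cite{Benoist} & A properly convex real domain divided by a hyperbolic group is strictly convex & Theorem~B is an analogue without convexity.\\
Kassel--Tholozan, Kassel--Morita--Tholozan~\cite{KT,KMT} & Compact quotients of reductive homogeneous spaces: undistortion, and obstructions from sphere bundles & Our domain is unknown and need not be homogeneous.\\\bottomrule
\end{tabular}
\end{center}

The use of homotopy theory to constrain compact quotients is in the spirit of~\cite{KMT}. Shadows and the Borel--Cantelli argument are adapted from Sullivan's treatment of Kleinian groups~\cite{Sullivan}. The iteration in Section~\ref{sec:measure} is the hole-filling device of elliptic regularity. We do not decide whether hyperbolicity is automatic in Theorem~B; see Question~\ref{q:hyp}.

%----------------------------------------------------------
\section{Slices and shadows}\label{sec:setting}

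We first turn the translates of a fundamental set into a packing by ellipsoids. Throughout, $\Gamma$ divides the large open set $\Omega$.

\paragraph{Connectedness.} Let $\Omega_0$ be a component of $\Omega$ containing the projectivisation of a plane. A compact subset of $\Omega$ meets finitely many components, so the stabiliser of $\Omega_0$ divides $\Omega_0$. If $\Omega_0$ is dense, then $\Omega=\Omega_0$. It therefore suffices to prove the theorems for connected $\Omega$, and we assume connectedness from now on.

\paragraph{The metric.} Fix a Hermitian norm on $V$, and represent elements of $\Gamma$ by matrices of determinant one. For $x=[y]\in X$ and a subspace $L$, put $d(x,L)=\dist(y,L)/\|y\|$. When $L$ is a line this is the chordal metric on $X$. In general it is the distance from $x$ to $\PP(L)$. Directly from the definition,
\begin{equation}\label{eq:metric}
d([y],[y+e])\le\|e\|/\|y\|,\qquad d(gx,gL)\le\|g\|\,\|g^{-1}\|\,d(x,L).
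\end{equation}

\paragraph{The fundamental set.} Fix a plane $A_0$ with $\PP(A_0)\subset\Omega$. Choose a compact $K\subset\Omega$ with $\PP(A_0)\subset\operatorname{int}K$ and $\Gamma\cdot\operatorname{int}K=\Omega$. Choose $\eps\in(0,1)$ so that the closed $\eps$-neighbourhood $K^+$ of $K$ lies in $\Omega$, and the closed $2\eps$-neighbourhood of $\PP(A_0)$ lies in $K$. The set
\[
S=\{s\in\Gamma:\ sK^+\cap K^+\ne\varnothing\}
\]
is finite and symmetric. It generates $\Gamma$ because $\Omega$ is connected. We use its Cayley graph, its word length $|\gamma|$, and the metric $d_\Gamma(\gamma,\gamma')=|\gamma^{-1}\gamma'|$. Fix $\kappa\ge2$ with $\|s\|\,\|s^{-1}\|\le\kappa$ for $s\in S$. A point lies in at most $\#S$ of the sets $\gamma K$.

For a plane $A$, let $T(A)$ be the closed $\eps$-neighbourhood of $\PP(A)$, and put
\[
\cA=\{A:\ T(A)\subset K\}.
\]
This family contains a neighbourhood of $A_0$. Moreover, every point of $T(A_0)$ lies on a plane of $\cA$. Indeed, write the point as $[y+y']$ with $y\in A_0$ and $y'\perp A_0$, and take the span of $y+y'$ and $y^\perp\cap A_0$.

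We now fix $A\in\cA$. Constants denoted by $c,C,\lambda$ are positive and may change from line to line. \emph{They do not depend on $A\in\cA$, nor on the slice chosen below.}

\paragraph{Slices.} For a unit vector $w\in A^\perp$, the \emph{slice}
\[
X_w=\{[w+u]:u\in A\}=\PP(A+\C w)\setminus\PP(A)
\]
is identified with $A$ by the coordinate $u$. Let $\vol$ be its Lebesgue measure, normalised so that the unit ball has volume one. Let $\nu$ be the Fubini--Study probability measure on $X$. On the slice, $d(x,A)=(1+\|u\|^2)^{-1/2}$. Writing a Gaussian vector of $V$ as $r(w+u)$ and integrating in $r$ gives
\begin{equation}\label{eq:fubini}
\int_E d(x,A)^{-4a}\,d\nu(x)=c_a\int_{\|w\|=1}\vol(E\cap X_w)\,dw
\end{equation}
for measurable $E\subset X$, where $c_a$ depends only on $a$. This formula holds for the slices of any plane.

\begin{definition}
For $\gamma\in\Gamma$ and $R>0$, the \emph{shadow} of $\gamma$ is
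\[
\Sh_R(\gamma)=\{x\in X:\ d(\gamma^{-1}x,\gamma^{-1}A)\ge(1+R^2)^{-1/2}\}.
\]
\end{definition}

Fix $w$. Let $c_\gamma\in A$ minimise $u\mapsto\|\gamma^{-1}(w+u)\|$, let $\rho_\gamma$ be the minimum, and put
\[
Q_\gamma=\{u\in A:\|\gamma^{-1}u\|\le\rho_\gamma\},\qquad v_\gamma=\vol Q_\gamma,\qquad v(Y)=\sum_{\gamma\in Y}v_\gamma\quad(Y\subset\Gamma).
\]
Thus $Q_1$ is the unit ball. Since $\|\gamma^{-1}(w+u)\|^2=\rho_\gamma^2+\|\gamma^{-1}(u-c_\gamma)\|^2$, a shadow meets the slice in an ellipsoid:
\begin{equation}\label{eq:ellipsoid}
\Sh_R(\gamma)\cap X_w=c_\gamma+RQ_\gamma .
\end{equation}
By \eqref{eq:metric} we also have
\begin{equation}\label{eq:move}
u'-u\in rQ_\gamma\quad\Longrightarrow\quad d\bigl(\gamma^{-1}[w+u],\gamma^{-1}[w+u']\bigr)\le r .
\end{equation}

\begin{lemma}[Packing]\label{lem:packing}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $d_\Gamma(\gamma,\gamma')\le1$ and $R\ge1$, then $\Sh_R(\gamma')\subset\Sh_{2\kappa R}(\gamma)$ and $Q_{\gamma'}\subset2\kappa Q_\gamma$.
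\item If $\gamma\notin S$, then $\gamma K\subset\Sh_{1/\eps}(\gamma)\cap\Sh_{1/\eps}(1)$.
\item If $\gamma\notin S$, then $\gamma T(A)\cap X_w$ contains a translate of $\eps Q_\gamma$.
\item $v(\Gamma)\le C$, and $Q_\gamma\subset CQ_1$ for every $\gamma$.
\item For $g\in\Gamma$, $y\in V$ and $u\in A$,
\[
\dist(gy,gA)\,\|u\|\le C\dist(y,A)\,\|gu\| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first inclusion follows from \eqref{eq:metric}. For the second, take $R=1$ in \eqref{eq:ellipsoid} and pass to difference sets.

(b) The sets $\gamma^{\pm1}K$ miss $K^+$, and $\PP(A)\subset K$. Hence $d(x,\gamma^{-1}A)>\eps$ for $x\in K$, and $d(x,A)>\eps$ for $x\in\gamma K$.

(c) By dimension, $\gamma\PP(A)$ meets $\PP(A+\C w)$. It misses $\PP(A)$, so it contains a point $[w+u_0]$. By \eqref{eq:move}, $u_0+\eps Q_\gamma$ lies in $\gamma T(A)$.

(d) For $\gamma\notin S$ the translates in (c) lie in $\gamma K$, and hence in $\eps^{-1}Q_1$ by (b). They overlap at most $\#S$ times. This gives both bounds outside $S$, and (a) treats $S$.

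(e) The inclusion in (d) says that $\rho_\gamma\|u\|\le C\|\gamma^{-1}u\|$. Take $\gamma=g^{-1}$, and choose $w$ along the component of $y$ orthogonal to $A$.
\end{proof}

%----------------------------------------------------------
\section{Chains of shadows}\label{sec:chains}

From now on $a\ge3$. This hypothesis enters only through the following standard computation. Its conclusion fails for the identity of $\C\PP^1$ and for the twistor fibration of $\C\PP^3$.

\begin{lemma}\label{lem:steenrod}
No continuous map $\Phi:\C\PP^{2a-1}\to S^{2a}$ has degree $\pm1$ on a projective subspace of dimension $a$.
\end{lemma}
\begin{proof}
Choose a prime $\ell$ dividing $a-1$, and let $h\in H^2(\C\PP^{2a-1};\mathbb F_\ell)$ be the hyperplane class. If $\Phi$ existed, $h^a$ would be pulled back from a sphere, so every Steenrod operation of positive degree would vanish on it. Let $P^1$ be the first reduced power, read as $Sq^2$ when $\ell=2$. Since $P^1h=h^\ell$, the Cartan formula gives
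\[
P^1(h^a)=a\,h^{a+\ell-1}
\]
(see~\cite[\S4.L]{Hatcher}). This class is nonzero, because $a\equiv1\pmod\ell$ and $a+\ell-1\le2a-2$.
\end{proof}

Put $R_1=2\kappa/\eps$. For $z\in X\setminus\PP(A)$ let
\[
\cZ(z)=S\cup\{\gamma\in\Gamma:\ z\in\Sh_{R_1}(\gamma)\},
\]
and let $\cC(z)$ be the component of $1$ in the subgraph spanned by $\cZ(z)$. It contains $S$.

\begin{theorem}[Chain theorem]\label{thm:chain}
For every $z\in X\setminus\PP(A)$, either $\cC(z)$ is infinite or $z\in\gamma K$ for some $\gamma\in\cC(z)$.
\end{theorem}
\begin{proof}
Write $z=[w+u_0]$, $W=A+\C w$ and $\cC=\cC(z)$. Suppose that $\cC$ is finite and that $z$ is outside the compact set $N=\cC K$. We construct a map forbidden by Lemma~\ref{lem:steenrod}.

\emph{Step 1: interpolating the centres.} Let $(\varphi_\gamma)$ be a continuous partition of unity on $\Omega$ with $\operatorname{supp}\varphi_\gamma\subset\gamma\operatorname{int}K$. Define
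\[
b:\Omega\to A,\qquad b(x)=\sum_\gamma\varphi_\gamma(x)\,c_\gamma .
\]
The centres are those of the fixed slice $X_w$, but $b$ is defined on all of $\Omega$. If $x\in\gamma K$ and $\varphi_{\gamma'}(x)>0$, then $d_\Gamma(\gamma,\gamma')\le1$. Lemma~\ref{lem:packing}(a) and convexity give
\begin{equation}\label{eq:bary}
b(x)\in c_\gamma+R_1Q_\gamma\qquad(x\in\gamma K).
\end{equation}

\emph{Step 2: the edge of $N$.} The family $(\gamma K)$ is locally finite in $\Omega$, so
\[
O=\Omega\setminus\bigcup_{\gamma\notin\cC}\gamma K
\]
is open. We have $\PP(A)\subset O\subset N$, the first inclusion because $S\subset\cC$. The function $\psi=\sum_{\gamma\in\cC}\varphi_\gamma$ extends continuously by zero to $X$. It equals $1$ on $O$ and vanishes off $N$.

Let $x\in N\setminus O$. Then $x\in\gamma K$ for some $\gamma\notin\cC$ adjacent to $\cC$. Hence $\gamma\notin\cZ(z)$, which means that $\gamma\notin S$ and $u_0\notin c_\gamma+R_1Q_\gamma$. By \eqref{eq:bary},
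\begin{equation}\label{eq:edge1}
b(x)\ne u_0\qquad(x\in N\setminus O).
\end{equation}
If also $x\in\PP(W)$, Lemma~\ref{lem:packing}(b) puts its slice coordinate $u(x)$ in the same ellipsoid. Therefore
\begin{equation}\label{eq:edge2}
u_0\notin[\,b(x),u(x)\,]\qquad\bigl(x\in(N\setminus O)\cap\PP(W)\bigr).
\end{equation}

\emph{Step 3: the collapse.} Define $\Phi:X\to A\cup\{\infty\}=S^{2a}$ by
\[
\Phi(x)=\begin{cases}(b(x)-u_0)/\psi(x),&\psi(x)>0,\\ \infty,&\psi(x)=0.\end{cases}
\]
By \eqref{eq:edge1}, $\Phi$ is continuous and all its zeros lie in $O$, where $\Phi=b-u_0$. So the degree of $\Phi|_{\PP(W)}$ is the local degree $k$ of $b-u_0$ on $O\cap\PP(W)$ over $0$.

\emph{Step 4: the degree.} Consider
\[
\Psi:\PP(W)\to A,\qquad\Psi=\psi\,b+(1-\psi)\,u-u_0 .
\]
It is continuous, since $\psi$ has compact support in $\Omega$ and equals $1$ near $\PP(A)$. As a map to $S^{2a}$ it omits $\infty$, so it has degree zero. On $O$ it equals $b-u_0$. On $N\setminus O$ it has no zero, by \eqref{eq:edge2}. Off $N$ it equals $u-u_0$, whose only zero is $z$, with local degree $1$. Additivity of local degrees gives $k+1=0$. This contradicts Lemma~\ref{lem:steenrod}.
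\end{proof}

In particular every point of $\Lambda$ lies in infinitely many shadows. For $a=1$ this would say that every point of $\Lambda$ is a conical limit point.

%----------------------------------------------------------
\section{Measure and distortion: proof of Theorem A}\label{sec:measure}

The chain theorem is used only through the following consequence.

\begin{proposition}[Volume across a barrier]\label{prop:barrier}
For every $w$, $\vol(\Lambda\cap X_w)=0$. Moreover, there is $C_1\ge1$ with the following property. Let $Y\subset\Gamma\setminus S$, and let $f:\Gamma\to[0,\infty)$ vanish on $S$. Suppose that $\sum_{\gamma\in P}f(\gamma)\ge1$ for the vertex set $P$ of every path from $1$ to a vertex within distance one of $Y$. Then
\[
v(Y)\le C_1\sum_\gamma f(\gamma)\,v_\gamma .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:ellipsoid} and Lemma~\ref{lem:packing}(d), the sets $\Sh_{R_1}(\gamma)\cap X_w$ have finite total volume. So $\cZ(z)$ is finite for almost every $z\in X_w$. By Theorem~\ref{thm:chain}, such a point lies in $\gamma'K$ for some $\gamma'\in\cC(z)$. This proves the first assertion.

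If also $z\in YK$, then $\gamma'$ is within distance one of $Y$. Applying the hypothesis to a path in $\cC(z)$ from $1$ to $\gamma'$ gives
\[
\sum_\gamma f(\gamma)\,\mathbf 1_{\Sh_{R_1}(\gamma)}(z)\ge1 .
\]
Integration yields $\vol(YK\cap X_w)\le R_1^{2a}\sum f(\gamma)v_\gamma$. Finally, Lemma~\ref{lem:packing}(c) gives $\eps^{2a}v(Y)\le\#S\cdot\vol(YK\cap X_w)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:barrier} and \eqref{eq:fubini}, $\nu(\Lambda)=0$. Thus $\Omega$ is dense. As explained in Section~\ref{sec:setting}, this also proves connectedness in general.

Put $t_L=v(\{\gamma:|\gamma|\ge L\})$. For $L\ge2$, apply the proposition to $Y=\{|\gamma|\ge L+1\}$ and to the indicator function of $\{|\gamma|=L\}$. We obtain $t_{L+1}\le C_1(t_L-t_{L+1})$, that is, $t_{L+1}\le\frac{C_1}{1+C_1}\,t_L$. Hence
\begin{equation}\label{eq:decay}
t_L\le Ce^{-\lambda L}.
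\end{equation}

(a) Put $r_L=\eps\kappa^{-L}$. By \eqref{eq:metric} and $K^+\subset\Omega$, the $r_L$-neighbourhood of $\Lambda$ misses $\gamma K$ whenever $|\gamma|\le L$. By \eqref{eq:fubini}, Lemma~\ref{lem:packing}(b) and \eqref{eq:decay}, its $\nu$-measure is at most $Ce^{-\lambda L}$. The upper box dimension of $\Lambda$ is therefore at most $2n-\lambda/\log\kappa$.

(b) We have $\rho_\gamma\ge1/\sigma_1(\gamma)$ and $\|\gamma^{-1}\|=1/\sigma_{2a}(\gamma)$. So $Q_\gamma$ contains the ball of radius $\sigma_{2a}(\gamma)/\sigma_1(\gamma)$, and
\[
\bigl(\sigma_{2a}(\gamma)/\sigma_1(\gamma)\bigr)^{2a}\le v_\gamma\le Ce^{-\lambda|\gamma|}.\qedhere
\]
\end{proof}

%----------------------------------------------------------
\section{Separation along geodesics}\label{sec:separation}

The ellipsoids now have exponentially small volume. The Anosov condition asks for exponentially small diameter, so we must exclude long thin ellipsoids. From here to the end of Section~\ref{sec:anosov}, $\Gamma$ is word-hyperbolic. Fix $\delta\ge0$ such that
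\[
d_\Gamma(g_1,g_2)+d_\Gamma(g_3,g_4)\le\max\{d_\Gamma(g_1,g_3)+d_\Gamma(g_2,g_4),\ d_\Gamma(g_1,g_4)+d_\Gamma(g_2,g_3)\}+2\delta
\]
for all $g_i\in\Gamma$, and fix an integer $q\ge2\delta+4$. We say that $p$ is \emph{between} $\alpha$ and $\beta$ if it is a vertex of a geodesic from $\alpha$ to $\beta$, at distance at least two from both ends.

\paragraph{Coordinates along a geodesic.} Let $m_0,\dots,m_L$ be a geodesic. Define $\pi,\eta:\Gamma\to[0,\infty)$ by
\[
d_\Gamma(\gamma,m_0)=\eta(\gamma)+\pi(\gamma),\qquad d_\Gamma(\gamma,m_L)=\eta(\gamma)+L-\pi(\gamma).
\]
These Gromov products measure position along the geodesic and height above it. The function $\pi$ is $1$-Lipschitz, takes values in $[0,L]$, and satisfies $\pi(m_j)=j$. Reversing the geodesic replaces $\pi$ by $L-\pi$. Put $Y_j=\{\gamma:\pi(\gamma)\ge j\}$.

\begin{lemma}\label{lem:hyp}
Let $j\in\{0,\dots,L\}$ and $\alpha,\beta,\gamma\in\Gamma$, and put $\Delta=\pi(\beta)-\pi(\alpha)$.
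\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $d_\Gamma(\gamma,m_j)\le\eta(\gamma)+|\pi(\gamma)-j|+2\delta$.
\item If $\Delta>\delta$, then $d_\Gamma(\alpha,\beta)\ge\eta(\alpha)+\eta(\beta)+\Delta-2\delta$.
\item If $\pi(\alpha)\le j-q$ and $\pi(\beta)\ge j$, some $p$ between $\alpha$ and $\beta$ satisfies $d_\Gamma(p,m_j)\le5\delta+3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) is the four-point inequality for $\gamma,m_j,m_0,m_L$.

(b) The three sums for $m_0,m_L,\alpha,\beta$ are $L+\eta(\alpha)+\eta(\beta)\pm\Delta$ and $L+d_\Gamma(\alpha,\beta)$. The first two differ by more than $2\delta$, so the larger is at most the third plus $2\delta$.

(c) By (a) and (b), the height of $m_j$ above a geodesic from $\alpha$ to $\beta$ is at most $3\delta$. Applying (a) to that geodesic gives a vertex within $5\delta+1$ of $m_j$. The geodesic has length at least $\Delta\ge4$, so moving this vertex by at most two gives $p$.
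\end{proof}

The next estimate says that everything beyond $m_j$ has volume bounded by a multiple of that of the single ellipsoid $Q_{m_j}$.

\begin{proposition}[Volume beyond a vertex]\label{prop:beyond}
For every geodesic $1=m_0,\dots,m_L$, every $j\in\{0,\dots,L\}$ and every slice, $v(Y_j)\le Cv_{m_j}$.
\end{proposition}
\begin{proof}
Put $t=2C_1(2\kappa)^{2aq}$. For $j\ge q+2$ let $H=\{\gamma:j-q\le\pi(\gamma)\le j\}$. Both $H$ and $Y_j$ are disjoint from $S$. Let $f=1$ on $H\cap\{\eta\le t\}$, let $f=1/t$ on the rest of $H$, and let $f=0$ elsewhere.

Take a path from $1$ to a vertex within distance one of $Y_j$. Let $\beta$ be its first vertex with $\pi\ge j-1$, and let $\alpha$ be the last earlier vertex with $\pi\le j-q+1$. The subpath from $\alpha$ to $\beta$ lies in $H$. If $\eta(\alpha)\le t$, then $f(\alpha)=1$. Otherwise Lemma~\ref{lem:hyp}(b) gives $d_\Gamma(\alpha,\beta)>t$, so the subpath has more than $t$ distinct vertices. In both cases the hypothesis of Proposition~\ref{prop:barrier} holds.

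By Lemma~\ref{lem:hyp}(a), $H\cap\{\eta\le t\}$ lies within distance $t+q+2\delta$ of $m_j$. Its total volume is therefore at most $Cv_{m_j}$, by Lemma~\ref{lem:packing}(a). Since $H\subset Y_{j-q}$,
\[
v(Y_j)\le Cv_{m_j}+\frac{C_1}{t}\,v(Y_{j-q}).
\]
Also $v_{m_{j-q}}\le(2\kappa)^{2aq}v_{m_j}$. Hence the ratios $r_j=v(Y_j)/v_{m_j}$ satisfy $r_j\le C+\frac12r_{j-q}$. For $j<q+2$ they are bounded by Lemma~\ref{lem:packing}(a),(d). Induction bounds them all.
\end{proof}

We apply this estimate from both ends. What matters is that the exponent $4a$ in \eqref{eq:fubini} exceeds the real dimension $4a-2$ of $X$.

\begin{proposition}[Uniform transversality]\label{prop:transverse}
There is $c_1>0$ such that, if $p$ is between $\alpha$ and $\beta$ and $A,A'\in\cA$, then
\[
d\bigl(\PP(p^{-1}\alpha A),\PP(p^{-1}\beta A')\bigr)\ge c_1 .
\]
\end{proposition}
\begin{proof}
After left translation, we have a geodesic $1=m_0,\dots,m_L$ with $\alpha=1$, $p=m_j$ and $\beta=m_L$, where $2\le j\le L-2$. Put $B=p^{-1}A$, $B'=p^{-1}\beta A'$ and
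\[
E=p^{-1}\{\pi\ge j\}K,\qquad E'=p^{-1}\{\pi\le j\}K .
\]
The map $p^{-1}$ carries each slice of $A$ onto a slice of $B$, and every slice of $B$ arises in this way. In coordinates it is $u\mapsto p^{-1}(u-c_p)/\rho_p$, which takes $c_p+Q_p$ to the unit ball. It therefore divides volumes by $v_p$. By Proposition~\ref{prop:beyond} and Lemma~\ref{lem:packing}(b), $E$ has volume at most $C$ in every slice of $B$.

The same argument applies to the reversed geodesic, translated by $\beta^{-1}$, with the plane $A'$. Thus \eqref{eq:fubini} gives
\[
\int_Ed(x,B)^{-4a}\,d\nu\le C,\qquad\int_{E'}d(x,B')^{-4a}\,d\nu\le C .
\]

Let $r=d(\PP(B),\PP(B'))$, which is positive since $K\cap\beta K=\varnothing$. Let $D$ be the ball of radius $r$ about a point of $\PP(B)$ realising this distance. Then $\nu(D)=r^{4a-2}$, and every point of $D$ is within $2r$ of both planes. Since $E\cup E'=\Omega$ has full measure,
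\[
r^{4a-2}\le\nu(D\cap E)+\nu(D\cap E')\le2C(2r)^{4a}.
\]
This bounds $r$ from below.
\end{proof}

The set $K$ need not be a union of planes, but the separation extends to all of it.

\begin{proposition}[Separation of translates]\label{prop:separate}
There is $c_3>0$ such that $d(p^{-1}\alpha K,\,p^{-1}\beta K)\ge c_3$ whenever $p$ is between $\alpha$ and $\beta$.
\end{proposition}
\begin{proof}
Take $A=A_0$.

\emph{Step 1: a plane and a translate.} Translate so that $\alpha=1$. The planes of $\cA$ cover $T(A)$, so Proposition~\ref{prop:transverse} gives $\beta T(A)\subset\Sh_R(p)$ with $R=1/c_1$. By Lemma~\ref{lem:packing}(c), in each slice $Q_\beta\subset(R/\eps)Q_p$, and $\beta K$ meets $c_p+RQ_p$. By Lemma~\ref{lem:packing}(b), two points of $\beta K\cap X_w$ differ by an element of $(2/\eps)Q_\beta$. Hence $\beta K\subset\Sh_{R+2R/\eps^2}(p)$.

Now translate so that $p=1$. By what we have just proved, and by symmetry, there is $c_2>0$ with
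\begin{equation}\label{eq:halfsep}
d(x',\alpha A)\ge c_2\quad(x'\in\beta K),\qquad d(x,\beta A)\ge c_2\quad(x\in\alpha K).
\end{equation}

\emph{Step 2: two translates.} Suppose that $[y]\in\alpha K$ and $[y']\in\beta K$, where $y,y'$ are unit vectors and $r=\|y-y'\|$ is small. By \eqref{eq:halfsep}, both $\dist(y,\alpha A)$ and $\dist(y',\beta A)$ are at least $c_2/2$. By Proposition~\ref{prop:transverse}, $V=\alpha A\oplus\beta A$, and there are $e\in\alpha A$ and $e'\in\beta A$ with
\[
y+e=y'+e',\qquad\|e\|,\|e'\|\le r/c_1 .
\]
Apply Lemma~\ref{lem:packing}(e) to $g=\alpha$ and the vectors $\alpha^{-1}y$ and $\alpha^{-1}e\in A$. It gives
\[
\tfrac12c_2\,\|\alpha^{-1}e\|\le C\,\|\alpha^{-1}y\|\,\|e\| .
\]
If $r$ is below a uniform threshold, \eqref{eq:metric} now gives $[y+e]\in\alpha K^+$. In the same way $[y'+e']\in\beta K^+$. Then $\alpha^{-1}\beta\in S$, whereas $d_\Gamma(\alpha,\beta)\ge4$. So $r$ is bounded from below.
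\end{proof}

%----------------------------------------------------------
\section{The Anosov property and the domain}\label{sec:anosov}

Separation nests the sets $Y_jK$ with a margin proportional to their own size in every direction. This forces their widths to decrease geometrically.

\begin{proposition}\label{prop:gap}
$\Gamma$ satisfies \eqref{eq:anosov}.
\end{proposition}
\begin{proof}
Let $1=m_0,\dots,m_L=\gamma$ be a geodesic with $L\ge2$. By Lemma~\ref{lem:hyp}(c), Proposition~\ref{prop:separate} and \eqref{eq:metric}, there is a uniform $c_4>0$ such that
\begin{equation}\label{eq:margin}
d(m_j^{-1}\alpha K,\,m_j^{-1}\beta K)>c_4\qquad\text{if }\pi(\alpha)\le j-q\text{ and }\pi(\beta)\ge j .
\end{equation}
Fix a slice and put $Z_j=Y_jK\cap X_w\subset A$. For $q+2\le j\le L$ we claim that
\begin{equation}\label{eq:nest}
Z_j\subset c_{m_j}+c_4^{-1}Q_{m_j},\qquad Z_j+c_4Q_{m_j}\subset\overline{Z_{j-q}} .
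\end{equation}
The first inclusion is \eqref{eq:margin} with $\alpha=1$, since $\PP(A)\subset K$. For the second, let $u\in Z_j$. By \eqref{eq:move} and \eqref{eq:margin}, the ellipsoid $u+c_4Q_{m_j}$ misses every $\alpha K$ with $\alpha\notin Y_{j-q}$. It is therefore contained in $Z_{j-q}\cup\Lambda$. The inclusion follows because $\Lambda\cap X_w$ is null.

Let $\phi$ be a real linear functional of norm one on $A$, and write $\wid Z=\sup_Z\phi-\inf_Z\phi$. By \eqref{eq:nest},
\[
\wid Z_{j-q}\ \ge\ \wid Z_j+c_4\wid Q_{m_j}\ \ge\ (1+c_4^2)\wid Z_j .
\]
By Lemma~\ref{lem:packing}(b),(c), we have $\wid Z_j\le2/\eps$ for $j\ge2$, and $\wid Z_L\ge\eps\wid Q_\gamma$. Iterating, and letting $\phi$ vary, gives $Q_\gamma\subset Ce^{-\lambda L}Q_1$ in every slice. With $g=\gamma^{-1}$ this reads
\[
\max_{w\in A^\perp,\ \|w\|=1}\dist(gw,gA)\ \le\ Ce^{-\lambda|g|}\min_{u\in A,\ \|u\|=1}\|gu\| .
\]
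The minimum on the right is at most $\sigma_a(g)$. The left side equals $\|g-\Pi g\|$, where $\Pi$ is the orthogonal projection onto $gA$. Since $\Pi g$ has rank $a$, this norm is at least $\sigma_{a+1}(g)$. This proves \eqref{eq:anosov}, after adjusting the constant for the elements of $S$.
\end{proof}

To identify the domain we recall how Anosov sequences act. Suppose that $\gamma_k\to\zeta$ and $\gamma_k^{-1}\to\zeta'$ in $\Gamma\cup\partial\Gamma$, with $\zeta,\zeta'\in\partial\Gamma$. The top singular planes of $\gamma_k$ and $\gamma_k^{-1}$ tend to $\xi(\zeta)$ and $\xi(\zeta')$, respectively~\cite[Theorems~1.3 and~5.3]{GGKW}. As in~\cite{CLSS1}, a \emph{destination} of $x$ is a limit of $\gamma_kx_k$ with $x_k\to x$. The singular-value decomposition gives the following facts; the last two are cases of the destination formula~\cite[Theorem~A]{CLSS1}.
\begin{enumerate}[label=(D\arabic*),nosep]
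\item If a plane $A'$ is transverse to $\xi(\zeta')$, then $\gamma_kA'\to\xi(\zeta)$.
\item If $x\notin\PP(\xi(\zeta'))$, every destination of $x$ lies in $\PP(\xi(\zeta))$.
\item If $x\in\PP(\xi(\zeta'))$, every point of $\PP(\xi(\zeta))$ is a destination of $x$.
\end{enumerate}

\begin{proof}[Proof of Theorem B]
The implication (ii)$\Rightarrow$(i) consists of the results quoted in the Introduction. Assume (i). By Proposition~\ref{prop:gap}, $\Gamma$ is $P_a$-Anosov.

Given $\zeta\in\partial\Gamma$, choose $\gamma_k\to\zeta$ and extract so that $\gamma_k^{-1}\to\zeta'$. Since $\cA$ has interior, some $A'\in\cA$ is transverse to $\xi(\zeta')$. By properness, $\gamma_k\PP(A')$ leaves every compact subset of $\Omega$. Hence (D1) gives $\PP(\xi(\zeta))\subset\Lambda$.

Conversely, let $z\in\Lambda$. Since $\Omega$ is dense, $z=\lim\gamma_kx_k$ with $x_k\in K$ and $|\gamma_k|\to\infty$. Extract so that $x_k\to x\in K$, $\gamma_k\to\zeta$ and $\gamma_k^{-1}\to\zeta'$. By the preceding paragraph, $x\notin\PP(\xi(\zeta'))$. So (D2) gives $z\in\PP(\xi(\zeta))$. Thus $\Omega=\Omega_\xi$.
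\end{proof}

\begin{proof}[Proof of Corollary C]
We use coalescing attracting and repelling planes, as in~\cite{CLSS1,CLSS2}. Let $z\in\Lambda$. By Theorem~B, $z\in\PP(\xi(\zeta))$ for some $\zeta$. Choose $h_k\to\zeta$ with $h_k^{-1}\to\zeta'$. Since $\Gamma$ is non-elementary, some $g\in\Gamma$ does not fix $\zeta'$. The convergence property on $\Gamma\cup\partial\Gamma$ shows that $\gamma_k=h_kgh_k^{-1}$ and $\gamma_k^{-1}$ both tend to $\zeta$. By (D3) there are $z_k\to z$ with $\gamma_kz_k\to z$. So $z$ lies in no invariant open set on which the action is properly discontinuous.
\end{proof}

%----------------------------------------------------------
\section{Limits of the results}\label{sec:limits}

The examples of the Introduction show that $a\ge3$ is necessary in both parts of Theorem~A. The disc and the twistor lift of a ball show that it is necessary in Theorem~B and Corollary~C. The next example explains why we did not begin with a gap between $\sigma_a$ and $\sigma_{a+1}$: properness on a large domain does not provide one.

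\begin{example}\label{ex:nogap}
Let $g=\diag(2,1,1,\frac12)$ act on $\C\PP^3$, and put
\[
U=\{z_1z_4\ne0\}\ \cup\ \{z_4\ne0,\ |z_2|>|z_3|\}\ \cup\ \{z_1\ne0,\ |z_2|<|z_3|\}.
\]
This invariant open set is connected and contains the line $\{[s:t:s:t]\}$. Let $x\in U$ and consider exponents tending to $+\infty$. If $x_1\ne0$, the only destination of $x$ is $[e_1]\notin U$. If $x_1=0$, then $|x_2|>|x_3|$, and the destinations lie on the line through $[e_1]$ and $[0:x_2:x_3:0]$, which misses $U$. Negative exponents give the transposed relation. So $\langle g\rangle$ acts properly discontinuously on $U$, although $\sigma_2(g^k)=\sigma_3(g^k)$ for every $k$.
\end{example}

Proposition~5.1 of the preprint~\cite{Kato3} asserts that a torsion-free group acting properly discontinuously on a large domain is of type $\mathbf L$, which would force this gap to diverge. In the example the limit lines fill a projective surface, so that assertion needs a further hypothesis. We have used neither it nor its consequence~\cite[Theorem~5.5]{Kato3}, which describes a divided large domain as a component of the complement of the limit planes. For hyperbolic groups and $a\ge3$, Theorem~B proves that description independently and shows that there is only one component.

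Hyperbolicity is necessary for the Anosov conclusion. Our argument does not deduce it from compactness of the quotient.

\begin{question}\label{q:hyp}
For $a\ge3$, is every group dividing a large open subset of $\C\PP^{2a-1}$ word-hyperbolic?
\end{question}

By Theorem~B, a positive answer would identify every compact quotient of a large domain in these dimensions, by an infinite group, with an Anosov quotient.

\begin{thebibliography}{99}\small
\bibitem{Benoist} Y.~Benoist, Convexes divisibles I, in \emph{Algebraic groups and arithmetic}, Tata Inst. Fund. Res., 2004, 339--374.
\bibitem{Bers} L.~Bers, On boundaries of Teichm\"uller spaces and on Kleinian groups I, \emph{Ann. of Math.} 91 (1970), 570--600.
\bibitem{BPS} J.~Bochi, R.~Potrie, A.~Sambarino, Anosov representations and dominated splittings, \emph{J. Eur. Math. Soc.} 21 (2019), 3343--3414.
\bibitem{CLSS1} \'A.~Cano, M.~M.~L\'opez-Flores, J.~Seade, A.~Shaw, \emph{Cartan dynamics and limit sets on flag manifolds}, arXiv:2611.17510.
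\bibitem{CLSS2} \'A.~Cano, M.~M.~L\'opez-Flores, J.~Seade, A.~Shaw, \emph{Levi dynamics and largest domains of discontinuity on flag manifolds}, arXiv:2611.29949.
\bibitem{CS} \'A.~Cano, J.~Seade, On discrete groups of automorphisms of $\PP^2_\C$, \emph{Geom. Dedicata} 168 (2014), 9--60.
\bibitem{DS} D.~Dumas, A.~Sanders, Geometry of compact complex manifolds associated to generalized quasi-Fuchsian representations, \emph{Geom. Topol.} 24 (2020), 1615--1693.
\bibitem{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel, A.~Wienhard, Anosov representations and proper actions, \emph{Geom. Topol.} 21 (2017), 485--584.
\bibitem{GW} O.~Guichard, A.~Wienhard, Anosov representations: domains of discontinuity and applications, \emph{Invent. Math.} 190 (2012), 357--438.
\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.
\bibitem{KLP1} M.~Kapovich, B.~Leeb, J.~Porti, Dynamics on flag manifolds: domains of proper discontinuity and cocompactness, \emph{Geom. Topol.} 22 (2018), 157--234.
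\bibitem{KLP2} M.~Kapovich, B.~Leeb, J.~Porti, A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings, \emph{Geom. Topol.} 22 (2018), 3827--3923.
\bibitem{KMT} F.~Kassel, Y.~Morita, N.~Tholozan, \emph{Compact quotients of homogeneous spaces and homotopy theory of sphere bundles}, arXiv:2601.05857.
\bibitem{KT} F.~Kassel, N.~Tholozan, \emph{Sharpness of proper and cocompact actions on reductive homogeneous spaces}, preprint, 2024.
\bibitem{Kato1} M.~Kato, Compact quotients of large domains in a complex projective 3-space, \emph{Tokyo J. Math.} 29 (2006), 209--232.
\bibitem{Kato2} M.~Kato, Compact quotients with positive algebraic dimensions of large domains in a complex projective 3-space, \emph{J. Math. Soc. Japan} 62 (2010), 1317--1371.
\bibitem{Kato3} M.~Kato, \emph{On odd dimensional complex analytic Kleinian groups}, arXiv:1707.09104.
\bibitem{Lar} F.~L\'arusson, Compact quotients of large domains in complex projective space, \emph{Ann. Inst. Fourier} 48 (1998), 223--246.
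\bibitem{Nori} M.~V.~Nori, The Schottky groups in higher dimensions, \emph{Contemp. Math.} 58, Part I (1986), 195--197.
\bibitem{SV1} J.~Seade, A.~Verjovsky, Higher dimensional complex Kleinian groups, \emph{Math. Ann.} 322 (2002), 279--300.
\bibitem{SV2} J.~Seade, A.~Verjovsky, Complex Schottky groups, \emph{Ast\'erisque} 287 (2003), 251--272.
\bibitem{Sullivan} D.~Sullivan, The density at infinity of a discrete group of hyperbolic motions, \emph{Publ. Math. IH\'ES} 50 (1979), 171--202.
\end{thebibliography}
\end{document}
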